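# A one-page proof of the capacity lower bound for the relay channel with an informed relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zaidi, Kotagiri, Laneman and Vandendorpe proved a lower bound on the capacity of a relay channel whose state is known noncausally to the relay alone. We prove it, in the stronger form of their journal paper, from one integral, Markov's inequality, the union bound and the weak law of large numbers. The proof uses no binning, no typical sequences and no earlier coding theorem or coding lemma. An appendix derives the other three theorems of their paper.

## 1. The theorem and its proofs

A memoryless channel $W(y_2,y_3|x_1,x_2,s)$ has finite alphabets and i.i.d. states $S_i\sim Q_S$. The source input $X_1^n$ is a function of a uniform message. The relay input $X_{2i}$ is a function of $(S^n,Y_2^{i-1})$. The destination sees only $Y_3^n$. The capacity $C$ is the supremum of the rates achievable with vanishing average error probability. Logarithms are to base 2.

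**Theorem 1.** Let $U,V$ be finite-valued, with joint law

$$p=Q_S(s)\,p(u)\,p(x_1|u)\,p(v|u,s)\,p(x_2|u,v,s)\,W(y_2,y_3|x_1,x_2,s).\tag{1}$$

Then $C\ge\min\{A,B\}$, where

$$A=I(X_1;Y_2|S,U,X_2),\qquad B=I(U,X_1,V;Y_3)-I(V;S|U).$$

The main theorem of [1], its Theorem 1, writes $U_1,U_2$ for $U,V$ and has $I(X_1;Y_2|S,U)$ in place of $A$. It follows from the statement above: (1) gives $I(X_1;X_2|S,U)=0$, so

$$I(X_1;Y_2|S,U)\le I(X_1;X_2,Y_2|S,U)=A.$$

The form with $A$ is Theorem 1 of the journal version [2], which also allows input costs. Section 3 treats the costs and the cardinality bounds.

### Earlier proofs

The only proof of this theorem that I know is the authors' own, sketched in [1] and given in [2]. It combines block-Markov relaying [3], Gel'fand–Pinsker binning [4] and backward decoding [5]. The relay searches a bin of about $2^{nI(V;S|U)}$ words for one that is strongly typical with the state. One must then show three things:

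- the search succeeds (covering);
- the selected word, which is no longer i.i.d., is jointly typical with the source's word and the outputs;
- no wrong word is jointly typical with the outputs (packing).

For the point-to-point Gel'fand–Pinsker problem, the shortest proofs I know avoid bins by sampling with an exponential race. Li and El Gamal [6] analyse the race through their strong functional representation lemma. Li and Anantharam [7] use their Poisson matching lemma, which bounds the probability that the encoder's race and the decoder's race have different winners. There are also general theorems for networks [8, 9]. That of Liu and Li [9] builds a further refinement lemma on a generalized matching lemma. A derivation of Theorem 1 from any of these results would inherit its proof.

### What is new

The contribution is the proof in Section 2. I take the race from [6, 7], the roles of $U$ and $V$ from [1], the chaining of blocks from [3, 5], and threshold decoding from [10].

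The new step is the destination's test (4). It does not try to reproduce the relay's winner. It asks only whether *some* clock of a candidate message beats a deadline, and it includes the source's word in that deadline. The correct message passes by the law of large numbers. A wrong message rarely passes because a probability distribution sums to one.

Compared with [2], this removes the bins, their rate, the covering step and all typicality arguments. Compared with [6, 7, 9], it needs no entropy estimate for the race, no comparison of two races and no refinement lemma.

## 2. Proof of Theorem 1

Fix $0<R<\min\{A,B\}$; if there is no such $R$, there is nothing to prove. Put $L=\lceil2^{nR}\rceil$. In this section $s,u,v,x,y$, with or without subscripts, denote words of length $n$. The letter $p$ denotes the $n$-fold product of (1), with its marginals and conditionals.

**The race.** Let $q$ be a distribution on a finite set, and let the "clocks" $E_v$ be independent $\mathrm{Exp}(1)$ variables. The *winner* is the $v$ minimizing $E_v/q(v)$. Let $T$ be the minimum value. Then

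$$\Pr(v\text{ wins},\,T>t)=\int_t^\infty q(v)e^{-q(v)r}\,e^{-(1-q(v))r}\,dr=q(v)e^{-t}.\tag{2}$$

So the winner has law $q$, and its clock equals $Tq(v)$ with $T\sim\mathrm{Exp}(1)$.

**One block.** A block carries a pair $(a,b)\in\{1,\dots,L\}^2$. We arrange that the relay, knowing $a$, learns $b$, and that the destination, knowing $b$, learns $a$.

Independently for each $a$, draw a table consisting of:

- a word $u_a\sim p(u)$;
- words $x_{a1},\dots,x_{aL}$, conditionally i.i.d. with law $p(x_1|u_a)$;
- an independent $\mathrm{Exp}(1)$ clock $E_{av}$ for every word $v\in\mathcal V^n$.

The source sends $x_{ab}$. The relay sees the state word $s$ and runs the race with clocks $(E_{av})_v$ and $q=p(\cdot|u_a,s)$. With $v$ the winner, it sends $x_2\sim p(\cdot|u_a,v,s)$. By (2), the tuple $(s,u_a,x_{ab},v,x_2,y_2,y_3)$ has *exactly* the law $p$.

The relay, knowing $a$, accepts $b'$ if

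$$\frac{W(y_2|x_{ab'},x_2,s)}{p(y_2|u_a,x_2,s)}\ \ge\ nL.\tag{3}$$

The destination, knowing $b$, accepts $a'$ if

$$E_{a'v'}\ \le\ \frac1{nL}\cdot\frac{p(v',y_3|u_{a'},x_{a'b})}{p(y_3)}\qquad\text{for some }v'.\tag{4}$$

A test with a zero denominator fails. Each terminal outputs the first index it accepts, or $1$ if there is none.

**The correct indices are accepted.** Take $b'=b$, $a'=a$ and $v'=v$. Since $E_{av}=T\,p(v|u_a,s)$ and $p(v|u_a,x_{ab})=p(v|u_a)$, the two inequalities become

$$\frac{W(y_2|x_{ab},x_2,s)}{p(y_2|u_a,x_2,s)}\ge nL,\qquad
\frac{p(y_3|u_a,x_{ab},v)}{p(y_3)}\cdot\frac{p(v|u_a)}{p(v|u_a,s)}\ge nLT.$$

Apply $\frac1n\log$. The left sides become averages of i.i.d. terms with means $A$ and $B$. Both right sides tend to $R$ in probability. Hence both inequalities hold with probability tending to one.

**Wrong indices are rejected.** Let $b'\ne b$. Given $(u_a,s,x_2,y_2)$, the word $x_{ab'}$ has law $p(x_1|u_a)$. By (1),

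$$\sum_{x_1}p(x_1|u_a)\,W(y_2|x_1,x_2,s)=p(y_2|u_a,x_2,s).$$

So the left side of (3) has mean one. By Markov's inequality, $b'$ is accepted with probability at most $1/(nL)$.

Let $a'\ne a$. The table of $a'$ is independent of $y_3$, and $\Pr(E_{a'v'}\le t)\le t$. Given $y_3$, the probability of (4) is therefore at most

$$\sum_{u,x_1}p(u,x_1)\sum_{v'}\frac{p(v',y_3|u,x_1)}{nL\,p(y_3)}=\frac1{nL}.$$

All wrong indices together contribute at most $2/n$. Thus, for every $(a,b)$, both outputs are correct except with probability at most $\delta_n$, where $\delta_n\to0$.

**Chaining.** To send $m_1,\dots,m_K\in\{1,\dots,L\}$, put $m_0=m_{K+1}=1$ and use $K+1$ blocks with the same tables. Block $j$ carries $(a,b)=(m_{j-1},m_j)$. The relay works forward from $m_0$, using its output from each block as $a$ in the next. The destination works backward from $m_{K+1}$, using its output from each block as $b$ in the preceding one.

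Compare this with a reference run that uses the same randomness, but in which the relay is always given the true $a$ and the destination the true $b$. By the union bound, all outputs of the reference run are correct except with probability at most $(K+1)\delta_n$. When they are all correct, the real run coincides with the reference run, by forward induction for the relay and then backward induction for the destination.

Some fixed value of the tables and of the relay's random seeds does at least as well as the average. This gives a deterministic code of rate at least $RK/(K+1)$ and average error at most $(K+1)\delta_n$. Other code lengths are reached by padding with at most $K$ letters. Let $n\to\infty$, then $K\to\infty$, then $R\uparrow\min\{A,B\}$. ∎

## 3. Costs and alphabet sizes

**Costs.** Suppose each input word of terminal $k\in\{1,2\}$ must have average cost $\varphi_k$ at most $\Gamma_k$. Then Theorem 1 holds for every law (1) with $\mathbb E\varphi_k(X_k)\le\Gamma_k$, as stated in [2].

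To see this, give $U$ an extra value of small probability $\eta$, on which both terminals send a cheapest letter. Now, for each $k$, either $\mathbb E\varphi_k(X_k)<\Gamma_k$ or $\varphi_k(X_k)=\Gamma_k$ almost surely. The input words of a reference block have i.i.d. letters, so they exceed their budgets with probability tending to zero. Add this probability to $\delta_n$. In the real run, replace any over-budget word by cheapest letters. Finally let $\eta\to0$; both $A$ and $B$ are continuous in $\eta$.

**Alphabet sizes.** Theorem 1 holds for all finite $U,V$, so it holds under the cardinality restrictions in [1, 2]. Those restrictions lose nothing, because it suffices to take

$$|\mathcal U|\le|\mathcal S||\mathcal X_1||\mathcal X_2|+1,\qquad|\mathcal V|\le|\mathcal S||\mathcal X_2|.$$

The argument is the standard one. A linear function on a nonempty bounded set $\{\lambda\ge0:\ d\text{ linear equations hold}\}$ has a maximizer with at most $d$ nonzero coordinates. Write

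$$B=H(Y_3)-H(S)+\big[H(S|U,V)-H(Y_3|U,V,X_1)\big].$$

First vary the weights $p(u)$, keeping the conditional laws given $U$. Maximize the bracket while fixing $p(s,x_1,x_2)$ and $A$. This imposes $|\mathcal S||\mathcal X_1||\mathcal X_2|+1$ equations.

Next, for each $u$, vary the weights $p(v|u)$, keeping $p(s,x_2|u,v)$ and $p(x_1|u)$. Maximize the bracket while fixing $p(s,x_2|u)$. This imposes $|\mathcal S||\mathcal X_2|$ equations. Relabel the surviving values of $V$ separately for each $u$.

Both steps preserve the form (1), the costs, $A$ and $H(Y_3)$, and neither decreases $B$.

## Appendix. The other three theorems of [1]

Nothing above depends on this appendix.

### A.1 The discrete upper bound

**Theorem 2** ([1, Theorem 2]). With the maximum over laws $Q_S\,p(x_1)\,p(x_2|x_1,s)\,W$,

$$C\le\max\min\{I(X_1;Y_2,Y_3|S,X_2),\ I(X_1,X_2;Y_3|S)-I(X_1;S|Y_3)\}.$$

*Proof.* This is a standard converse, and I claim no novelty for it. Let $M$ be the message. By Fano's inequality it suffices to bound $\frac1nI(M;Y_3^n)$. First,

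$$I(M;Y_3^n)\le I(M;Y_2^n,Y_3^n|S^n)=\sum_i\big[H(Y_{2i},Y_{3i}|S^n,Y_2^{i-1},Y_3^{i-1})-H(Y_{2i},Y_{3i}|S_i,X_{1i},X_{2i})\big].\tag{5}$$

Since $(S^n,Y_2^{i-1})$ determines $X_{2i}$, this is at most $\sum_iI(X_{1i};Y_{2i},Y_{3i}|S_i,X_{2i})$.

Second, if $\Theta$ determines $M$ and is independent of $S^n$, then

$$I(M;Y_3^n)\le I(\Theta;Y_3^n)=I(\Theta,S^n;Y_3^n)-I(S^n;\Theta,Y_3^n).\tag{6}$$

Take $\Theta=M$. Since the channel is memoryless and the states are independent, (6) is at most $\sum_i[I(S_i,X_{1i},X_{2i};Y_{3i})-I(S_i;X_{1i},Y_{3i})]$.

Now take the variables at a uniformly random time. Their law has the required form. Dropping the conditioning on the time can only increase $H(Y_2,Y_3|S,X_2)$, $H(Y_3)$ and $H(S|X_1,Y_3)$, and it leaves the other entropies in the two bounds unchanged. Finally,

$$I(S,X_1,X_2;Y_3)-I(S;X_1,Y_3)=I(X_1,X_2;Y_3|S)-I(X_1;S|Y_3).\qquad∎$$

### A.2 The Gaussian bounds

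Let $Y_2=X_1+S+Z_2$ and $Y_3=X_1+X_2+S+Z_3$. Here $S,Z_2,Z_3$ are independent centred Gaussians with positive variances $Q,N_2,N_3$, and the power limits are $P_1,P_2>0$. Put $g(x)=\frac12\log(1+x)$. For $\rho,\theta\in[0,1]$ and $\sigma\in[-1,0]$, set $\bar\theta=1-\theta$ and

$$D=\theta P_2(1-\sigma^2),\qquad Q'=\big(\sqrt Q+\sigma\sqrt{\theta P_2}\big)^2,\qquad\Pi=P_1+\bar\theta P_2+2\rho\sqrt{\bar\theta P_1P_2},$$

$$F(N)=\max_{\rho,\theta,\sigma}\min\Big\{g\Big(\frac{P_1(1-\rho^2)}N\Big),\ g\Big(\frac{\Pi}{D+Q'+N_3}\Big)+g\Big(\frac D{N_3}\Big)\Big\}.$$

**Theorem 3.** $F(N_2)\le C\le F(N_*)$, where $1/N_*=1/N_2+1/N_3$.

The lower bound is Theorem 3 of [1]. The upper bound, which I have not seen elsewhere, implies Theorem 4 of [1], as shown at the end.

*Lower bound.* We use the distribution of [1] and Costa's computation [11]. Take $U,G_1\sim\mathcal N(0,1)$ and $G\sim\mathcal N(0,D)$, independent of each other and of $S$. With $c=\sigma\sqrt{\theta P_2/Q}$ and $\lambda=D/(D+N_3)$, put

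$$X_1=\sqrt{P_1}\big(\rho U+\sqrt{1-\rho^2}\,G_1\big),\qquad X_2=\sqrt{\bar\theta P_2}\,U+cS+G,\qquad V=G+\lambda(1+c)S.$$

Then $A=g(P_1(1-\rho^2)/N_2)$. With $Y'=(1+c)S+G+Z_3$,

$$B=g\big(\Pi/(D+Q'+N_3)\big)+I(V;Y')-I(V;S).$$

The variable $V-\lambda Y'=(1-\lambda)G-\lambda Z_3$ is independent of $Y'$ and has variance $DN_3/(D+N_3)$. For $D>0$ this gives

$$I(V;Y')-I(V;S)=h(G)-h(V-\lambda Y')=g(D/N_3).$$

For $D=0$ we have $V=0$, and the difference is again $g(D/N_3)$.

Replace $V$ by a finite quantization of itself. This preserves the form (1) and the value of $A$. Section 2 then applies unchanged, with densities in $y_2,y_3$ and integrals over $u,x_1$. The log-ratios are integrable because the mutual informations are finite.

Mutual information converges along increasing finite quantizations that generate the Borel sets [12], so we recover $B$ in the limit. To meet the power limits, start with slightly smaller powers and replace over-budget words by zero, as in Section 3. Continuity in $P_1,P_2$ completes the proof.

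*Upper bound.* Fix a code. For random words use the inner product $\frac1n\sum_i\mathbb E[a_ib_i]$ and its norm. Put $\Theta=(M,Z_2^n)$ and $\bar X_i=\mathbb E[X_{2i}|\Theta]$.

The input $X_{2i}$ is a function of $S^n$ and $(Y_2-S)^{i-1}$. The latter is determined by $\Theta$, which is independent of $S^n$. So $\bar X_i$ is a function of $(Y_2-S)^{i-1}$.

Write $X_2=\bar X+cS+G$ with $G$ orthogonal to $S$. Then $S,G,Z_3$ are orthogonal to each other and to all square-integrable functions of $\Theta$. Define $\theta$ and $\sigma$ by

$$\theta P_2=c^2Q+\|G\|^2,\qquad\sigma\sqrt{\theta P_2}=-|c|\sqrt Q,$$

and let $\rho$ be the absolute cosine of the angle between $X_1$ and $\bar X$. Set any undetermined parameter to $0$. Then

$$\|G\|^2=D,\qquad\|\bar X\|^2\le\bar\theta P_2,\qquad\|X_1+\bar X\|^2\le\Pi,\qquad(1+c)^2Q\ge Q'.$$

Choose $\kappa$ so that $e=X_1-\kappa\bar X$ satisfies $\|e\|^2\le P_1(1-\rho^2)$. Read (5) with differential entropies. Its conditioning determines $S_i$, $X_{2i}$ and $\bar X_i$, so its $i$-th term is at most

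$$h(e_i+Z_{2i},\,e_i+Z_{3i})-h(Z_{2i},Z_{3i})\le g(\mathbb Ee_i^2/N_*).$$

By concavity, $\frac1nI(M;Y_3^n)\le g(P_1(1-\rho^2)/N_*)$.

Next, $(\Theta,Y_3^n)$ determines $Y'=Y_3-X_1-\bar X=(1+c)S+G+Z_3$. The best scalar multiple of $Y'$ estimates $S$ with mean square error $Q(D+N_3)/\|Y'\|^2$. Apply the Gaussian maximum-entropy bound to both terms of (6):

$$\frac1nI(M;Y_3^n)\le\frac12\log\frac{\Pi+\|Y'\|^2}{N_3}-\frac12\log\frac{\|Y'\|^2}{D+N_3}=g\Big(\frac\Pi{\|Y'\|^2}\Big)+g\Big(\frac D{N_3}\Big).$$

Since $\|Y'\|^2\ge D+Q'+N_3$, Fano's inequality gives $C\le F(N_*)$. ∎

*Deduction of Theorem 4 of [1].* That theorem bounds $C$ by the maximum of

$$\min\Big\{g\Big(\frac{P_1}{N_*}\Big(1-\frac{\rho_{12}^2}{1-\rho_{2s}^2}\Big)\Big),\ g\Big(\frac{(\sqrt{P_1}+\rho_{12}\sqrt{P_2})^2}{D'+(\sqrt Q+\rho_{2s}\sqrt{P_2})^2+N_3}\Big)+g\Big(\frac{D'}{N_3}\Big)\Big\}$$

over $\rho_{12}\ge0\ge\rho_{2s}$ with $D'=P_2(1-\rho_{12}^2-\rho_{2s}^2)\ge0$. We read $0/0$ as $0$.

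Given $(\rho,\theta,\sigma)$, take $\rho_{12}=\rho\sqrt{\bar\theta}$ and $\rho_{2s}=\sigma\sqrt\theta$. Then $\rho_{12}^2\le\rho^2(1-\rho_{2s}^2)$, so their first term is at least ours. The two second terms equal

$$\frac12\log\Big(\frac{\Pi+D+Q'+N_3}{N_3}\cdot\frac{d+N_3}{d+Q'+N_3}\Big),$$

with $d=D$ for ours and $d=D'\ge D$ for theirs. This expression is nondecreasing in $d$, so their bound is at least $F(N_*)$. ∎
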